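\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lap}{\lessapprox}
\newcommand{\gap}{\gtrapprox}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{\textbf{Sharp sum-product and Fourier decay in $\R^n$:\\ the optimal number of factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li's theorem on the Fourier decay of $k$-fold multiplicative convolutions in $\R^n$, for measures with projective non concentration exponent $\kappa_0$, holds if and only if $k\kappa_0>n$. For the decay, it suffices that the coordinates and their ratios are not concentrated.
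\end{abstract}

\section{Introduction}

This paper determines the number of factors needed in a theorem of Li \cite{Li} on the Fourier decay of multiplicative convolutions in $\R^n$, and weakens the hypothesis of that theorem.

Vectors $x=(x^1,\dots,x^n)$ are multiplied coordinate by coordinate. Given Borel probability measures $\mu_1,\dots,\mu_k$, we write $\mu_1\cdots\mu_k$ for their multiplicative convolution. With $e(t)=\exp(2i\pi t)$, its Fourier transform is
\[\widehat{\mu_1\cdots\mu_k}(\xi)=\int e(\la\xi,x_1\cdots x_k\ra)\dd\mu_1(x_1)\cdots\dd\mu_k(x_k).\]
Following \cite{Li}, a measure $\mu$ satisfies $(\delta,\kappa_0,\epsilon)$ projective non concentration if
\begin{equation}\label{equ:proj}
\mu\{x:|\la v,x\ra-a|\le\rho\}\le\delta^{-\epsilon}\rho^{\kappa_0}\qquad(\rho\ge\delta,\ a\in\R,\ \|v\|=1).
\end{equation}
For each $\kappa_0>0$, \cite[Theorem 1.1]{Li} provides $\epsilon>0$ and an unspecified $k$ such that, for measures on $[1/2,1]^n$, condition \eqref{equ:proj} gives a power saving for the $k$-fold convolution at frequencies of size $\delta^{-1}$. We prove the following.

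\begin{thm}\label{thm:main}
Let $\kappa>0$ and let $\kappa_1,\dots,\kappa_k\in(0,1]$ satisfy
\[\kappa_1+\dots+\kappa_k>n.\]
There is $\epsilon>0$ with the following property for all small $\delta>0$. Let $\mu_1,\dots,\mu_k$ be probability measures on $[1/2,1]^n$ such that, for all $\rho\ge\delta$, $a\in\R$ and all $i,j$,
\begin{align}
\mu_i\{x:|x^j-a|\le\rho\}&\le\delta^{-\epsilon}\rho^{\kappa_i},\label{equ:coord}\\
\mu_i\{x:|x^j/x^l-a|\le\rho\}&\le\delta^{-\epsilon}\rho^{\kappa}\qquad(l\ne j).\label{equ:ratio}
\end{align}
Then
\begin{equation}\label{equ:decay}
|\widehat{\mu_1\cdots\mu_k}(\xi)|\le\delta^{\epsilon}\quad\text{whenever }\|\xi\|\in[\delta^{-1}/2,\delta^{-1}].
\end{equation}
\end{thm}

Projective non concentration with exponents $\kappa_i$ implies \eqref{equ:coord}, and \eqref{equ:ratio} with $\kappa=\min\kappa_i$. Even under this stronger assumption, the threshold $n$ cannot be lowered or attained.

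\begin{thm}\label{thm:sharp}
Let $\kappa_1,\dots,\kappa_k\in(0,1]$ satisfy $\kappa_1+\dots+\kappa_k\le n$, and let $\epsilon>0$. For some arbitrarily small $\delta$, there are probability measures $\mu_i$ on $[1/2,1]^n$ with $(\delta,\kappa_i,\epsilon)$ projective non concentration, and $\xi$ with $\|\xi\|=\delta^{-1}$, such that $|\widehat{\mu_1\cdots\mu_k}(\xi)|\ge1/2$. If the $\kappa_i$ are equal, so are the $\mu_i$.
\end{thm}

Hence, for $\kappa_0\in(0,1]$, the least admissible $k$ in Li's theorem is exactly $\lfloor n/\kappa_0\rfloor+1$.

\begin{rem}
Neither \eqref{equ:coord} nor \eqref{equ:ratio} can be dropped. If one coordinate or one ratio is constant for every $\mu_i$, then $\mu_1\cdots\mu_k$ lives on an affine hyperplane, whatever $k$ is. On the other hand, Theorem \ref{thm:main} allows measures carried by an affine line, which \eqref{equ:proj} excludes for $n\ge2$.
\end{rem}

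\begin{rem}
Our proof uses compactness. It gives no explicit value for $\epsilon$.
\end{rem}

For $n=1$, decay for some $k$ was proved by Bourgain \cite{Bou10}. The threshold $1$ was obtained by Orponen, de Saxc\'e and Shmerkin \cite{OSS}, using the radial projection theorem of \cite{OSW}; its analogue in prime fields is in \cite{Bou09}. He and de Saxc\'e \cite{HS19,HS22} extended Fourier decay to semisimple algebras, with an unspecified number of factors and under non concentration near all affine subspaces. We know of no earlier determination of the threshold for any $n\ge2$.

Theorem \ref{thm:main} is a special case of a statement which also takes advantage of dimensions larger than one. Let $E$ be a product of $p$ fields, each equal to $\R$ or $\C$, and let $n=\dim_\R E$. Put $\la x,y\ra=\sum_j\Re(x^jy^j)$, and let $\det x$ be the determinant of multiplication by $x$. The \emph{characters} of $E$ are the $n$ maps $E\to\C$ given by the coordinates and their conjugates. Let $D=\{x:|x^j|<1\text{ for all }j\}$. A \emph{box} is a set $hD$ with $h\in(0,1]^p$.

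\begin{thm}\label{thm:general}
Let $\kappa>0$ and let $s_1,\dots,s_k\in(0,1]$ satisfy $s_1+\dots+s_k>1$. There is $\epsilon>0$ with the following property for all small $\delta>0$. Let $\mu_1,\dots,\mu_k$ be probability measures on $\{x\in E:\delta^\epsilon\le|x^j|\le\delta^{-\epsilon}\text{ for all }j\}$ such that
\[\mu_i(x+hD)\le\delta^{-\epsilon}(\det h)^{s_i}\qquad(x\in E,\ h\in[\delta,1]^p).\]
Assume that for each $i$ with $1<i<k$ one of the following holds.
\begin{itemize}
\item[(a)] $\mu_i\{x:|\la v,x\ra|\le\rho\}\le\delta^{-\epsilon}\rho^\kappa$ for all $\rho\ge\delta$ and $\|v\|=1$.
\item[(b)] $s_i\le1/n$, and $\mu_i\{x:|\chi(x)/\chi'(x)-a|\le\rho\}\le\delta^{-\epsilon}\rho^\kappa$ for all $\rho\ge\delta$, $a\in\C$ and all characters $\chi\ne\chi'$.
\end{itemize}
Then \eqref{equ:decay} holds.
\end{thm}

Since $\min_jh^j\le(\det h)^{1/n}$, Theorem \ref{thm:main} follows from case (b) with $s_i=\kappa_i/n$.

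The proof rests on a sharp sum-product estimate for approximate groups, Theorem \ref{thm:trio}. Normalize dimensions so that $E$ has dimension $1$. Apart from degenerate cases, the estimate says that if $Y$ essentially contains $bX$ for all $b$ in a set of dimension $s$, then $\dim Y\ge\dim X+s$. We take an extremal counterexample, show that it has a large multiplicative stabilizer, and deduce from a bounded generation theorem of He and de Saxc\'e that it is convex. Linear algebra then rules it out. No radial projection theorem is used.

The model for this argument is classical. The estimate is an analogue of Mann's theorem \cite{Mann}, with scales in place of integers. We use Dyson's transform \cite{Dys} and Hamidoune's method of atoms, in the linear forms that they take in \cite{HLX} and \cite{BSZ}. The examples for Theorem \ref{thm:sharp} come from cyclic number fields of large degree. They are analysed with the determinant that underlies Gabidulin codes, see \cite{ALR}.

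\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for the open ball, $\pi_j$ for the $j$-th coordinate, and $\mathcal N_\rho$ for the covering number by balls of radius $\rho$. Real numbers are identified with multiples of $1\in E$. For a set $X$, let $|X|$ be its volume, $X^{(r)}$ its $r$-fold sumset, and $\lambda_X$ the normalized Lebesgue measure on $X$. For a probability measure $\nu$, let $\tilde\nu$ be the law of the difference of two independent variables of law $\nu$. We put $\sigma_X=\tilde\lambda_X$; its density is at most $\one_{X-X}/|X|$. The sign $*$ denotes additive convolution. The symbols $O(\cdot)$, $\ll$ and $\asymp$ have their usual meaning.

\section{Sum-product estimates for approximate groups}

We quote two results. The first is a form of the Balog--Szemer\'edi--Gowers theorem.

\begin{prop}[{\cite[Section 5]{Tao}}]\label{prop:bsg}
Let $K\ge2$ and let $\Omega\subset E$ be a nonempty bounded open set with $\|\one_\Omega*\one_\Omega\|_2^2\ge|\Omega|^3/K$. There are $x\in E$ and a symmetric bounded open set $H$ such that $H+H$ is covered by $K^{O(1)}$ translates of $H$, $|H|\le K^{O(1)}|\Omega|$ and $|\Omega\cap(x+H)|\ge K^{-O(1)}|\Omega|$.
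\end{prop}

Let $\la S\ra_l$ be the set of elements obtained from at most $l$ elements of $S\cup\{1\}$ by sums, differences and products.

\begin{prop}[{\cite[Theorem 2.3]{HS18}}]\label{prop:gen}
Let $F$ be a finite product of copies of $\R$ and $\C$. There is a neighbourhood $U$ of $1$ in $F$ such that, given $\epsilon_0,\eta>0$, there are $l$ and $\epsilon>0$ with the following property for small $\delta$. Suppose that $S\subset U$ is not contained in the $\delta^\epsilon$-neighbourhood of a proper unital subalgebra, and that $\mathcal N_\rho(\pi_jS)\ge\delta^\epsilon\rho^{-\eta}$ for all $j$ and $\rho\ge\delta$. Then $B_F(0,\delta^{\epsilon_0})\subset\la S\ra_l+B_F(0,\delta)$.
\end{prop}

This is the cited theorem for the identity component of $F^\times$ acting on $F$, with the single vector $1$. As observed in \cite{Li}, its condition on stabilizers holds because the elements preserving a subspace which is not an ideal form a proper unital subalgebra.

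\subsection{Basics of approximate groups}

Fix a non principal ultrafilter on $\mathbb N$. From here to the end of Section \ref{sec:decay}, numbers, elements, sets and measures depend on a hidden index $m$, unless they are called \emph{fixed}. The algebra $E$ and the exponents $s,s_i,\eta,\kappa$ are fixed. Limits are taken along the ultrafilter, and an assertion holds if the set of $m$ for which it is true belongs to the ultrafilter.

The scale $\delta$ tends to $0$. We write $P\lap P'$ if $P\le\delta^{-\epsilon}P'$ for every fixed $\epsilon>0$, and $P\approx P'$ if $P\lap P'\lap P$. Replacing $\delta$ by $\delta^{t+o(1)}$, with $t>0$ fixed, does not change these relations. Two elementary principles will be used.
\begin{itemize}
\item[(U)] If $f(z)\lap1$ for every choice of $z\in Z$, then $\sup_Zf\lap1$. Indeed, choose a nearly worst $z$ for each $m$. We often use this without comment.
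\item[(D)] If an assertion holds for each fixed positive integer $L$, it holds for some $L\to\infty$. Indeed, take the largest $L\le m$ for which it is true at the index $m$.
\end{itemize}
If $T$ is a collection of sequences, $Z\subset T$ means that every choice of $z\in Z$ belongs to $T$.

An element $x\in E$ is \emph{bounded} if $\|x\|\lap1$, and a \emph{unit} if $|x^j|\approx1$ for all $j$. A set or a measure is \emph{tame} if it is carried by $B(0,\delta^{-c})$ for some fixed $c$.

\begin{defi}
We write $X\preceq Y$ if $X$ is covered by $\lap1$ translates of $Y$, and $X\sim Y$ if $X\preceq Y\preceq X$. An \textbf{approximate group} is a tame symmetric open set $X$ with $X+X\preceq X$, which contains $B(0,\delta^c)$ for some fixed $c$. For a probability measure $\nu$, we write $\nu\lhd X$ if $\nu(x+X)\gap1$ for some $x$.
\end{defi}

Note that $\nu\lhd X\preceq Y$ implies $\nu\lhd Y$, and that $\nu*\nu'\lhd X$ implies $\nu\lhd X$. Put $X\wedge Y=X^{(2)}\cap Y^{(2)}$.

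\begin{lem}\label{lem:basic}
Let $X,Y$ be approximate groups.
\begin{itemize}
\item[(1)] If a Borel set $Z\preceq X$ has $|Z|\gap|X|$, then $X\preceq Z-Z$. In particular, $Y\preceq X$ and $|Y|\gap|X|$ imply $X\sim Y$.
\item[(2)] A set $Z$ satisfies $Z\preceq X\wedge Y$ if and only if $Z\preceq X$ and $Z\preceq Y$. Both $X+Y$ and $X\wedge Y$ are approximate groups, and $|X+Y|\,|X\wedge Y|\approx|X|\,|Y|$.
\item[(3)] For a linear map $f:E\to E$, we have $f_*\lambda_X\lhd Y$ if and only if $f(X)\preceq Y$.
\item[(4)] If $\nu\lhd X$, then $\sup_x\lambda_X(x+Q)\lap\sup_x\nu(x+Q)$ for every Borel set $Q$.
\end{itemize}
\end{lem}
\begin{proof}
(1) This is Ruzsa's covering argument. A maximal family of disjoint sets $x_i+Z$ with $x_i\in X$ has $\lap1$ members, and the sets $x_i+Z-Z$ cover $X$.

(2) The intersection of a translate of $X$ and a translate of $Y$ lies in a translate of $X\wedge Y$. This gives everything but the volume formula, which follows by integrating
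\[\one_X*\one_Y\le|X\wedge Y|\,\one_{X+Y}\le\one_{X^{(3)}}*\one_{Y^{(3)}}.\]

(3) If $f_*\lambda_X(y+Y)\gap1$, apply (1) to $Z=X\cap f^{-1}(y+Y)$. The converse is the pigeonhole principle.

(4) Some probability measure $\nu'$ on $X$ is $\lap$ a translate of $\nu$. We have $\one_X\le\nu'*\one_{X^{(2)}}$, hence $\lambda_X\lap\nu'*\lambda_{X^{(2)}}$.
\end{proof}

\begin{defi}
Let $s\in(0,1]$. An approximate group $X\preceq D$ is \textbf{$s$-spread} if $\lambda_X(x+Q)\lap|Q|^s$ for all $x$ and all boxes $Q$. It is \textbf{wide} if $X\preceq\{x:|x^j|<\delta^t\}$ holds for no $j$ and no fixed $t>0$.
\end{defi}

Spread groups are wide. Both properties pass from $X$ to any approximate group $Y$ with $X\preceq Y\preceq D$; for the first, use Lemma \ref{lem:basic}(4). Wideness is preserved under multiplication by units. If $X$ is $s$-spread, then
\begin{equation}\label{equ:vol}
|X|\gap|Q|^{1-s}\quad\text{for every box }Q\preceq X,
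\end{equation}
because some translate of $Q$ has $\lambda_X$-measure $\gap|Q|/|X|$.

\begin{lem}\label{lem:box}
Let $N$ be a box with $|N|\ge\delta^{O(1)}$, and let $X$ be an approximate group with $N\preceq X\preceq D$.
\begin{itemize}
\item[(1)] If $\nu\lhd X$, and $\nu(x+Q)\lap|Q|^s$ for all $x$ and all boxes $Q\supset N$, then $X$ is $s$-spread.
\item[(2)] If $Q\supset N$ is a box and $X\preceq Q$, there is a box $hD$ such that $N\subset hD\subset Q$, $X\preceq hD$, and $h^{-1}X$ is wide.
\item[(3)] If $X$ is wide and $Z\subset X$ has $|Z|\gap|X|$, then $Z-Z$ contains a unit.
\end{itemize}
\end{lem}
\begin{proof}
(1) Let $Q$ be any box, and $Q'$ the smallest box containing $Q$ and $N$. Then
\[\nu*\lambda_N(x+Q)\le\nu(x+Q+N)\frac{|Q\cap N|}{|N|}\lap|Q'|^s\frac{|Q|}{|Q'|}\le|Q|^s.\]
Since $\nu*\lambda_N\lhd X$, Lemma \ref{lem:basic}(4) applies.

(2) Let $t_j$ be the supremum of the fixed $t\ge0$ with $X\preceq\{|x^j|<\delta^t\}$. It is attained, since $\{|x^j|<\delta^{t_j-\epsilon}\}$ is covered by $O(\delta^{-2\epsilon})$ translates of $\{|x^j|<\delta^{t_j}\}$. As $N\preceq X\preceq Q$, we can choose $h^j\approx\delta^{t_j}$ between the $j$-th radii of $N$ and $Q$.

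(3) Shrinking $Z$, we may assume that it lies in a translate of $D$. Fix $t>0$. Every translate of $\{|x^j|<\delta^t\}$ has $\lambda_Z$-measure at most $1/(2p)$, for otherwise Lemma \ref{lem:basic}(1) contradicts wideness. So there are $z,w\in Z$ with $|z^j-w^j|\ge\delta^t$ for all $j$. Now use (D).
\end{proof}

\subsection{Duality}

For probability measures $\nu,\nu'$, let
\[\beta(\nu,\nu')=\iint e(\la x,y\ra)\dd\tilde\nu(x)\dd\tilde\nu'(y)=\int|\hat\nu|^2\dd\tilde\nu'.\]
We write $\nu\perp\nu'$ if $\beta(\nu,\nu')\gap1$. This relation is symmetric and unchanged by translating either measure. Two applications of the Cauchy--Schwarz inequality give $(\int|\hat\nu|\dd\nu')^4\le\beta(\nu,\nu')$, so
\begin{equation}\label{equ:cs}
\int|\hat\nu|\dd\nu'\gap1\quad\Longrightarrow\quad\nu\perp\nu'.
\end{equation}

\begin{lem}\label{lem:inverse}
If $\nu,\nu'$ are tame and $\nu\perp\nu'$, there is an approximate group $X$ with $\nu\lhd X$ and $\lambda_X\perp\nu'$.
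\end{lem}
\begin{proof}
Let both measures be carried by $B(0,\delta^{-c})$, with $c>0$ fixed, and put $B=B(0,\delta^{c+1})$.

Suppose that $\nu_1\perp\nu'$ is tame and has density at most $\delta^{-O(1)}$. Let $f$ be the density of $\tilde\nu_1$, which is continuous, and let $\beta=\beta(\nu_1,\nu')$. The set $\{|\hat\nu'|^2>\beta/2\}$ has $\tilde\nu_1$-measure at least $\beta/2$. By pigeonholing among $O(\log1/\delta)$ dyadic values of $t$, some open set
\[\Omega=\{|\hat\nu'|^2>\beta/2\}\cap\{t<f<4t\}\]
has $\tilde\nu_1(\Omega)\gap1$. Thus $t|\Omega|\approx1$ and $\lambda_\Omega\lap\tilde\nu_1$. By \eqref{equ:cs} we have $\lambda_\Omega\perp\nu'$, so the construction can be repeated with $\lambda_\Omega$ in place of $\nu_1$.

We start from $\nu_1=\nu*\lambda_B$, which is allowed because $\hat\lambda_B=1+o(1)$ on the support of $\tilde\nu'$. We obtain sets $\Omega_1,\Omega_2,\dots$ in $B(0,\delta^{-c-1})$ with $|\Omega_1|\gap|B|$ and $\lambda_{\Omega_{l+1}}\lap\sigma_{\Omega_l}$. For each fixed $L$ there is therefore a fixed $l$ with $|\Omega_{l+1}|\le\delta^{-1/(2L)}|\Omega_l|$. Also $\|\sigma_{\Omega_l}\|_2^2\gap1/|\Omega_{l+1}|$. Hence $\Omega=\Omega_l\subset B(0,\delta^{-c-1})$ satisfies
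\[\inf_\Omega|\hat\nu'|\ge\delta^{1/L},\qquad\lambda_\Omega\le\delta^{-1/L}\,\nu*\nu_0,\qquad\|\one_\Omega*\one_\Omega\|_2^2\ge\delta^{1/L}|\Omega|^3\]
for some probability measure $\nu_0$. By (D), such $\Omega$ and $\nu_0$ exist with $L\to\infty$.

Take $H$ and $x$ from Proposition \ref{prop:bsg}, and put $Z=(\Omega-x)\cap H$ and $X=Z-Z+B$. The proofs of Lemma \ref{lem:basic}(1),(2) apply to $H$. They give $Z-Z\sim H$, so $X$ is an approximate group and $X\sim H+B$. They also give
\[|Z+B|\ge\frac{|Z|\,|B|}{|H\wedge B|}\approx|H+B|\approx|X|.\]
The set $x+Z+B$ lies in a translate of $X$. On it we have $|\hat\nu'|\gap1$, as $\hat\nu'$ varies by $O(\delta)$ on translates of $B$. By \eqref{equ:cs}, $\lambda_X\perp\nu'$. Finally $\lambda_\Omega\lhd X$, whence $\nu*\nu_0\lhd X$ and $\nu\lhd X$.
\end{proof}

\begin{lem}\label{lem:dual}
For each approximate group $X$ there is an approximate group $X^\perp$, with $|X|\,|X^\perp|\approx1$, such that for every probability measure $\nu$,
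\[\nu\perp\lambda_X\quad\Longleftrightarrow\quad\nu\lhd X^\perp.\]
\end{lem}
\begin{proof}
Let $B=B(0,\delta^c)\subset X$, and let $\Lambda$ be the set where $|\hat\lambda_X\hat\lambda_B|^2>|X|/(2|X^{(3)}|)$. It is tame by the decay of $\hat\lambda_B$. Plancherel's formula gives $\int|\hat\lambda_X|^2=1/|X|$ and $\int|\hat\lambda_X|^4|\hat\lambda_B|^2\ge1/|X^{(3)}|$. It follows that $|\Lambda|\ge1/(2|X^{(3)}|)$. By \eqref{equ:cs} and Lemma \ref{lem:inverse}, there is an approximate group $Y$ with $\lambda_\Lambda\lhd Y$ and $\lambda_Y\perp\lambda_X$. The first relation gives $|X||Y|\gap1$. The second gives $|X||Y|\lap1$, since $\beta(\lambda_X,\lambda_Y)\le1/(|X||Y|)$. We take $X^\perp=Y$.

Let $F=|\hat\lambda_Y|^2$ and $F'=|\hat\nu|^2$. Suppose that $\nu\perp\lambda_X$. By Fourier inversion,
\[g(t):=\int F(x-t)F'(x)\dd x=\int e(\la t,y\ra)\sigma_Y(y)\dd\tilde\nu(y)\le\frac{\tilde\nu(Y^{(2)})}{|Y|}.\]
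On the other hand,
\[\int_{X^{(4)}}g\ \ge\int_{X^{(2)}}F\int_{X^{(2)}}F'\ \ge\ |X|^2\beta(\lambda_Y,\lambda_X)\beta(\nu,\lambda_X)\gap|X|^2.\]
So $\tilde\nu(Y^{(2)})\gap|X||Y|\approx1$, and $\nu\lhd Y$. This argument remains valid with $X$ and $Y$ exchanged.

Conversely, suppose that $\nu\lhd Y$. Then $\gamma:=|Y|\int F^2F'=|Y|\,\|\nu*\lambda_Y*\lambda_Y\|_2^2\gap1$. As $\int F=1/|Y|$, the set $\Omega=\{FF'>\gamma/2\}$ has finite volume at least $\gamma/(2|Y|)\approx|X|$. By \eqref{equ:cs} we have $\lambda_\Omega\perp\lambda_Y$, so $\lambda_\Omega\lhd X$ by the previous paragraph. Thus $F'\gap1$ on a proportion $\gap1$ of a translate of $X$, and \eqref{equ:cs} gives $\nu\perp\lambda_X$.
\end{proof}

Together with Lemma \ref{lem:basic}(3), this shows that for approximate groups $X,Y$ and $b\in E$,
\begin{equation}\label{equ:sym}
bX\preceq Y^\perp\iff\iint e(\la b,xy\ra)\dd\sigma_X(x)\dd\sigma_Y(y)\gap1\iff bY\preceq X^\perp.
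\end{equation}
If $X$ is convex, then $X^\perp\sim X^\circ$, the polar body for $\la\cdot,\cdot\ra$. Indeed $\hat\lambda_X\ge1/2$ on $X^\circ/6$, and $|X||X^\circ|\asymp1$.

We now fix a \emph{frequency}, by which we mean $\xi\in E$ with $|\xi^j|\ge1$ for all $j$ and $|\det\xi|=\delta^{-1}$. Put
\[N=\xi^{-1}D,\qquad X^*=\xi^{-1}X^\perp,\qquad\dim X=\lim\frac{\log(|X|/|N|)}{\log(1/\delta)}.\]
Then $\dim X^*=1-\dim X$, and by \eqref{equ:sym} the relations $X\preceq Y^*$ and $Y\preceq X^*$ are equivalent. So $X^{**}\sim X$ by Lemma \ref{lem:basic}(1). The map $X\mapsto X^*$ reverses $\preceq$, and hence exchanges $+$ and $\wedge$ up to $\sim$. Lemma \ref{lem:basic}(2) becomes
\begin{equation}\label{equ:mod}
\dim(X+Y)+\dim(X\wedge Y)=\dim X+\dim Y.
\end{equation}
Let $\LL_\xi$ be the class of approximate groups $X$ with $N\preceq X\preceq D$. It is stable under $+$, $\wedge$, $X\mapsto X^*$ and multiplication by units. Replacing $X\in\LL_\xi$ by the equivalent group $(X\wedge D)+N$, we can always arrange that
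\begin{equation}\label{equ:normal}
N\subset X\subset D^{(3)}.
\end{equation}

For approximate groups $X,Y$, define
\[T(X,Y)=\{b\text{ bounded}:bX\preceq Y^*\},\qquad\Phi_{X,Y}(b)=\iint e(\la\xi b,xy\ra)\dd\sigma_X(x)\dd\sigma_Y(y).\]
We have $0\le\Phi_{X,Y}\le1$, and a bounded $b$ lies in $T(X,Y)$ if and only if $\Phi_{X,Y}(b)\gap1$. The collection $T(X,Y)$ is an additive group. It is symmetric in $X,Y$ and decreasing in each of them for $\preceq$. For a unit $u$,
\begin{equation}\label{equ:T}
T(X+X',Y)=T(X,Y)\cap T(X',Y),\qquad T(uX,Y)=u^{-1}T(X,Y).
\end{equation}

We call a triple $(X,Y,W)$ of approximate groups $\preceq D$ \emph{biased} if $\int\Phi_{X,Y}\dd\sigma_W\gap1$. This integral is symmetric in the three groups.

\begin{lem}\label{lem:bias}
The triple $(X,Y,W)$ is biased if and only if there is a Borel set $Z\subset W$ with $|Z|\gap|W|$ and $Z-Z\subset T(X,Y)$.
\end{lem}
\begin{proof}
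The condition is sufficient because $\Phi_{X,Y}\ge0$. Conversely, if the integral equals $\gamma\gap1$, there is $w$ such that $Z=\{z\in W:\Phi_{X,Y}(z-w)\ge\gamma/2\}$ has $\lambda_W(Z)\ge\gamma/2$. By \eqref{equ:sym}, $(z-w)X\preceq Y^*$ for $z\in Z$, so $(z-z')X\preceq Y^*$ for $z,z'\in Z$. To make the differences bounded, intersect $Z$ with a suitable translate of $D$.
\end{proof}

In particular, being biased depends only on the classes of the three groups under $\sim$.

\subsection{Approximate groups with a large stabilizer}

\begin{prop}\label{prop:convex}
Let $X$ be an approximate group and $\eta>0$. Let $S\subset B(1,o(1))$ satisfy $\mathcal N_\rho(\pi_jS)\gap\rho^{-\eta}$ for all $j$ and $\rho\ge\delta$. If $rX\preceq X$ for all $r\in S$, then $X\sim P$ for an approximate group $P$ which is a parallelepiped.
\end{prop}
\begin{proof}
The bounded $r$ with $rX\preceq X$ form a ring $R$. It contains $1$, $S$ and a ball $B(0,\delta^c)$ with $c$ fixed. By Lemma \ref{lem:basic}(1), it contains the inverse of each unit lying in it.

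\emph{Approximating scalars.} A unital subalgebra of $E$ is determined by the pairs of characters that agree on it, so there are finitely many. Choose a minimal one, $F$, such that $S\subset F+B(0,\delta^{3\gamma})$ for some fixed $\gamma\in(0,1/3)$. It is a product of fields, and the projections to its factors are restrictions of the $\pi_j$. By minimality, the orthogonal projection of $S$ to $F$ satisfies the hypotheses of Proposition \ref{prop:gen} at scale $\delta^{3\gamma}$, for every fixed $\epsilon>0$.

Hence, for each fixed $L$, there is a fixed $l$ such that every $t\in[0,\delta^{1/L}]$ is within $\delta^{2\gamma}$ of some $r\in\la S\ra_l\subset R$. By (U), $rX$ is covered by $\delta^{-1/L}$ translates of $X$. We apply (D) to the existence of such an $r\in E$, close to $t$ and with this covering property. We obtain $\rho\approx1$ and a map $\phi_0:[0,\rho]\to R$ with $\|\phi_0(t)-t\|\le\delta^{2\gamma}$. The element $\phi_0(\rho)$ is a unit. So $\phi(t)=\phi_0(\rho t)/\phi_0(\rho)$ lies in $R$ and satisfies $\|\phi(t)-t\|\le\delta^\gamma$ for $t\in[0,1]$.

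\emph{Removing the error.} The map $\psi(t)=t-\phi(t)$ is almost additive; compare the treatment of such maps in \cite{HS18}. Let
\[V=\{2\psi(t)-\psi(t'):t,t'\in[0,1],\ 2t-t'\in\{0,1\}\}.\]
Then $V\subset R$, and its elements have norm at most $3\delta^\gamma$. Iterating $\psi(t)=\frac12v+\frac12\psi(t')$ shows that $\psi(t)$ lies in the closed convex hull of $V$. Choose a basis $v_1,\dots,v_q\in V$ of the span of $V$ whose determinant is at least half of the supremum over such bases. By Cramer's rule, all elements of $V$, and so all $\psi(t)$, have coordinates in $[-2,2]$. Subtracting an integer if necessary, we can write every $t\in[-2,2]$ as
\[t=r+t_1v_1+\dots+t_qv_q,\qquad r\in R,\quad t_i\in[-2,2].\]
Expand each $t_i$ in the same way, and repeat a fixed number of times, until the remainder lies in $B(0,\delta^c)$. This proves $[-2,2]\subset R$.

\emph{Convexity.} For every $t\in[-1,1]$ we now have $\sigma_X\{y:ty\in X^{(2)}\}\gap1$. By Fubini's theorem there is $Y\subset X^{(2)}$, with $|Y|\gap|X|$, such that $J_y=\{t\in[-1,1]:ty\in X^{(2)}\}$ has length $\gap1$ for all $y\in Y$. Ruzsa's covering argument gives $[-1,1]\preceq J_y-J_y$, and hence $[-1,1]y\preceq X$. Choose $y_1,\dots,y_n\in Y$ with determinant at least half of the supremum, and let $P=\sum_i(-3,3)y_i$. Then $Y\subset P\preceq X$, so $P\sim X$ by Lemma \ref{lem:basic}(1). Being convex, symmetric, tame and of volume at least $\delta^{O(1)}$, the set $P$ is an approximate group.
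\end{proof}

\subsection{The sharp sum-product estimate}

\begin{defi}\label{def:rich}
A collection $T$ of bounded elements is \textbf{$s$-rich} if one of the following holds.
\begin{itemize}
\item[(a)] It contains a basis $b_1,\dots,b_n$ of $E$ whose determinant has absolute value $\gap1$.
\item[(b)] We have $s\le1/n$, and $T$ contains a unit $b_0$ and an element $b_1$ such that $\theta=b_1/b_0$ satisfies $|\chi(\theta)-\chi'(\theta)|\gap1$ for all characters $\chi\ne\chi'$.
\end{itemize}
An \textbf{$s$-trio} consists of a scale $\delta$, a frequency $\xi$ and $A,G,C\in\LL_\xi$ such that
\begin{itemize}
\item[(i)] $G$ is $s$-spread;
\item[(ii)] $(A,G,C)$ is biased;
\item[(iii)] $T(A,C)$ is $s$-rich;
\item[(iv)] each of $T(G,C)$ and $T(G,A)$ contains a unit.
\end{itemize}
\end{defi}

\begin{rem}\label{rem:wide}
If (ii) holds and $A$ is wide, then $T(G,C)$ contains a unit, by Lemmas \ref{lem:bias} and \ref{lem:box}(3). The same is true with $A$ and $C$ exchanged. We use (iv) in place of wideness because it survives the limits and intersections taken below.
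\end{rem}

\begin{thm}\label{thm:trio}
Every $s$-trio satisfies $\dim A+\dim C\le1-s$.
\end{thm}

We first check that extremal trios exist.

\begin{lem}\label{lem:compact}
The set of pairs $(\dim A,\dim C)\in[0,1]^2$ arising from $s$-trios is closed.
\end{lem}
\begin{proof}
Normalize $A,G,C$ as in \eqref{equ:normal}, so that they contain $B(0,\delta)$ and are uniformly bounded. Adjoin the elements $b_i$ from (iii) and the units $a\in T(G,C)$, $c\in T(G,A)$ from (iv). At each index, let $K$ be the largest of the following numbers:
\begin{itemize}
\item the number of translates of $X$ needed to cover $X+X$, for $X=A,G,C$;
\item $\sup_{x,Q}\lambda_G(x+Q)/|Q|^s$;
\item the inverses of $\int\Phi_{A,C}\dd\sigma_G$, $\Phi_{G,C}(a)$, $\Phi_{G,A}(c)$ and $\Phi_{A,C}(b_i)$;
\item the norms of $a^{\pm1}$, $c^{\pm1}$ and the $b_i$;
\item in case (a), the inverse of the absolute determinant; in case (b), $\|b_0^{-1}\|$ and the numbers $|\chi(\theta)-\chi'(\theta)|^{-1}$.
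\end{itemize}
Such data form an $s$-trio exactly when $\delta\to0$ and $K\lap1$.

Now take trios, numbered by $l$, whose pairs of dimensions converge. From the $l$-th trio, select one index at which $\delta\le1/l$, $K\le\delta^{-1/l}$, and the ratios defining $\dim A$ and $\dim C$ are within $1/l$ of their limits. The selected terms, indexed by $l$, form an $s$-trio with the limiting pair of dimensions.
\end{proof}

Suppose that Theorem \ref{thm:trio} is false. Choose an $s$-trio for which $\dim A+\dim C$ is maximal and, subject to this, $\dim A$ is minimal. Write
\[\dim A+\dim C=1-s+\eta,\qquad\eta>0,\]
and choose units $a\in T(G,C)$ and $c\in T(G,A)$. Since $aG\preceq C^*$, \eqref{equ:vol} gives $\dim C\le1-s$, so $\eta\le1$. The next two lemmas concern this trio.

\begin{lem}\label{lem:spread}
Both $A$ and $C$ are $\eta$-spread.
\end{lem}
\begin{proof}
We use only the maximality of the sum, so by symmetry it suffices to treat $A$. Let $Q\supset N$ be a box and $A_1=A\wedge Q$. Lemma \ref{lem:box}(2) gives a box $I=hD$ such that $N\subset I\subset Q$, $A_1\preceq I$, and $A'=h^{-1}A_1$ is wide. Put
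\[t=\dim I,\quad\xi'=h\xi,\quad N'=\xi'^{-1}D,\quad G'=G+N',\quad C'=C+N'.\]
Then $N'\sim I^*$ and $\dim N'=1-t$. We claim that
\begin{equation}\label{equ:block}
\dim A_1+\dim C'-\dim N'\le(1-s+\eta)t.
\end{equation}
If $t=0$, both sides vanish. If $t>0$, then $\xi'$ is a frequency at a scale $\delta^{t+o(1)}$, and $A',G',C'\in\LL_{\xi'}$. The dimensions of $A'$ and $C'$ relative to $\xi'$ are $t^{-1}\dim A_1$ and $t^{-1}(\dim C'-\dim N')$. So \eqref{equ:block} follows from maximality once we know that $(A',G',C')$ is an $s$-trio for $\xi'$.

Condition (i) is clear. Let $T'$ be defined like $T$, using $\xi'$. As $A_1\preceq I\sim N'^*$, every bounded element lies in $T(A_1,N')$. By \eqref{equ:T},
\[T'(A',C')=T(A_1,C)\supset T(A,C),\qquad T'(A',G')=T'(A',G)=T(A_1,G)\supset T(A,G).\]
The first relation gives (iii). By Lemma \ref{lem:bias}, it also shows that $(A',G,C')$ is biased for $\xi'$. The second relation then shows that $(A',G',C')$ is biased, and that $c\in T'(G',A')$. Since $A'$ is wide, Remark \ref{rem:wide} gives a unit in $T'(G',C')$. This proves \eqref{equ:block}.

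Next, $(C\wedge N')^*\sim C^*+I\succeq a(G+I)$. The group $G+I$ is $s$-spread, so \eqref{equ:vol} gives $|G+I|\gap|I|^{1-s}\approx\delta^{(1-s)(1-t)}$. Therefore $\dim(C\wedge N')\le(1-s)(1-t)$. By \eqref{equ:mod},
\[\dim C'-\dim N'\ge\dim C-(1-s)(1-t).\]
Substituting in \eqref{equ:block}, we find $\dim A_1\le\dim A-\eta(1-t)$. Hence
\[\lambda_A(x+Q)\le|A_1|/|A|\lap|I|^\eta\le|Q|^\eta.\]
Lemma \ref{lem:box}(1), with $\nu=\lambda_A$, finishes the proof.
\end{proof}

\begin{lem}\label{lem:stab}
If $r$ is a unit and $ra\in T(G,C)$, then $rA\sim A$ and $rC\sim C$.
\end{lem}
\begin{proof}
We keep $\xi$ and $G$, and modify the pair $(A,C)$. If a new pair $(A',C')$ satisfies $T(A',C')\supset T(A,C)$, then (ii) and (iii) persist, and only (iv) has to be checked.

The first modification is Dyson's transform. Let $u=a/c$ and
\[A'=A\wedge uC,\qquad C'=C+u^{-1}A.\]
By \eqref{equ:T}, $T(A',C')\supset T(A,C)\cap T(uC,u^{-1}A)=T(A,C)$. Moreover $c\in T(G,A')$, and $a\in T(G,C)\cap uT(G,A)=T(G,C')$. So we have an $s$-trio, and by \eqref{equ:mod} its sum of dimensions is again maximal. The minimality of $\dim A$ forces $A'\sim A$, that is, $A\preceq uC$. Consequently $u^{-1}T(G,C)\subset T(G,A)$. In particular,
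\begin{equation}\label{equ:rc}
rc\in T(G,A).
\end{equation}

Now consider the two pairs
\[(A\wedge rA,\ C+r^{-1}C)\qquad\text{and}\qquad(A+rA,\ C\wedge r^{-1}C).\]
Since $T(rA,r^{-1}C)=T(A,C)$, the group $T$ of each pair contains $T(A,C)$. The first pair satisfies (iv) with the units $ra$ and $c$. The second satisfies (iv) with the units $a$ and $c$, by \eqref{equ:rc}. By \eqref{equ:mod}, the four dimensions add up to $2(\dim A+\dim C)$, so both pairs have maximal sum. Minimality gives $\dim(A\wedge rA)=\dim A$, and then $\dim(C+r^{-1}C)=\dim C$. We conclude by Lemma \ref{lem:basic}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trio}]
By Lemma \ref{lem:bias} there is $Z\subset A$ with $|Z|\gap|A|$ and $Z-Z\subset T(G,C)$. Shrinking $Z$, we may assume that $a^{-1}Z$ has diameter $o(1)$. Take $z_0\in Z$ and let $S=1+a^{-1}(Z-z_0)$. Lemma \ref{lem:spread} gives $\mathcal N_\rho(\pi_jS)\gap\rho^{-\eta}$ for all $j$ and $\rho\ge\delta$. Lemma \ref{lem:stab} applies to every $r\in S$. By Proposition \ref{prop:convex}, we may therefore assume that $A$ and $C$ are parallelepipeds.

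For symmetric convex sets, $P\preceq P'$ implies $P\subset KP'$ for some $K\lap1$, as one sees by covering a segment $[0,x]\subset P$. Since $C^\perp\sim C^\circ$, it follows that
\begin{equation}\label{equ:linear}
|\la\xi b,xy\ra|\lap1\qquad(b\in T(A,C),\ x\in A,\ y\in C).
\end{equation}
The groups $A$ and $C$ are wide and convex, so by Lemma \ref{lem:box}(3) they contain units $x_0$ and $y_0$. Put $\zeta=\xi x_0y_0$. Then $\|\zeta\|\approx\|\xi\|\ge\delta^{-1/n}$.

In case (a) of Definition \ref{def:rich}, \eqref{equ:linear} gives $|\la\zeta,b_i\ra|\lap1$ for all $i$. Thus $\|\zeta\|\lap1$, a contradiction.

In case (b), let $M_i$, for $i=0,1$, be the matrix of the form $(x,y)\mapsto\la\xi b_i,xy\ra$ in the bases given by the edges of $A$ and of $C$. By \eqref{equ:linear} its entries are $\lap1$. The determinant $\Delta=\det M_0$ satisfies
\[|\Delta|\approx\delta^{-1}|A|\,|C|\approx\delta^{s-\eta}.\]
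Let $\Theta$ be the matrix of multiplication by $\theta$ in the edge basis of $C$, so that $M_1=M_0\Theta$. The adjugate matrices satisfy
\[\operatorname{adj}(zM_0-M_1)\,M_0=\Delta\operatorname{adj}(z-\Theta)=\Delta\sum_{l=0}^{n-1}z^{n-1-l}f_l(\Theta).\]
Here $f_l$ is monic of degree $l$, and its coefficients are among those of the characteristic polynomial of $\theta$, so they are $\lap1$. The coefficients of the left side are $\lap1$ as well. By induction on $l$, the entries of $\Delta\Theta^l$ are $\lap1$ for $l<n$, and so are those of $\Delta M_0\Theta^l$. Evaluating the corresponding form at $(x_0,y_0)$, we get
\[|\Delta|\,|\la\zeta b_0,\theta^l\ra|\lap1\qquad(0\le l<n).\]
By Vandermonde's formula, the bounded elements $1,\theta,\dots,\theta^{n-1}$ have determinant $\gap1$ in absolute value. Hence $|\Delta|\,\|\zeta\|\lap1$, which implies $s-\eta\ge1/n$. This contradicts $s\le1/n$.
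\end{proof}

\section{Application to multiplicative convolutions}

\subsection{Proof of the Fourier decay}\label{sec:decay}

A large Fourier coefficient will produce a chain of approximate groups, whose dimension increases by $s_i$ at the $i$-th step. For a frequency $\xi$, Lemma \ref{lem:dual} reads
\begin{equation}\label{equ:star}
\nu'\lhd X^*\iff\int|\hat\nu'(\xi x)|^2\dd\sigma_X(x)\gap1.
\end{equation}

\begin{lem}\label{lem:split}
Let $\nu,\nu'$ be probability measures carried by bounded elements, such that $\int|\hat\nu'(\xi x)|\dd\nu(x)\gap1$. Then there is $X\in\LL_\xi$, satisfying \eqref{equ:normal}, with $\nu\lhd X$ and $\nu'\lhd X^*$.
\end{lem}
\begin{proof}
By \eqref{equ:cs}, Lemma \ref{lem:inverse} and \eqref{equ:star}, there is an approximate group $X_0$ with $\nu\lhd X_0$ and $\nu'\lhd X_0^*$. Both supports are $\preceq D$, so $\nu\lhd X_0\wedge D$ and $\nu'\lhd X_0^*\wedge D$. Take $X=(X_0\wedge D)+N$. Since $X\preceq X_0+N$, we have $X_0^*\wedge D\preceq X^*$.
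\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that the theorem fails. At the index $m$, take a counterexample with $\epsilon=1/m$ and $\delta\le1/m$. The measures $\mu_i$ are then carried by units, and $|\widehat{\mu_1\cdots\mu_k}(\xi)|\gap1$.

\emph{Richness.} Let $1<i<k$, and let $Z$ be a subset of the support of $\mu_i$ with $\mu_i(Z)\gap1$. We claim that $Z$ is $s_i$-rich. Choose $\rho\approx1$ with $n^2\delta^{-\epsilon}\rho^\kappa<\mu_i(Z)$. In case (a), we can pick $b_1,\dots,b_n\in Z$ successively, each at distance at least $\rho$ from the span of the previous ones. In case (b), pick any $b_0\in Z$, and then $b_1\in Z$ with
\[\left|\frac{\chi(b_1)}{\chi'(b_1)}-\frac{\chi(b_0)}{\chi'(b_0)}\right|>\rho\quad\text{for all }\chi\ne\chi'.\]
Multiplying by $|\chi'(b_1)/\chi(b_0)|\approx1$ gives $|\chi(\theta)-\chi'(\theta)|\gap1$, as claimed.

\emph{Normalization.} The Fourier transform has Lipschitz constant $\lap1$. After a perturbation of $\xi$, we may thus assume that $|\xi^j|\gap1$ for all $j$. Multiplying $\xi$ by a scalar $\approx1$ and dilating $\mu_1$ by its inverse, we get $|\xi^j|\ge1$. The radii of $N=\xi^{-1}D$ are $\gap\delta$, so
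\begin{equation}\label{equ:frost}
\mu_i(x+Q)\lap|Q|^{s_i}\quad\text{for all $x$ and all boxes }Q\supset N.
\end{equation}
We now replace $\delta$ by $|\det\xi|^{-1}=\delta^{t+o(1)}$, where $1\le t\le n$. Then $\xi$ is a frequency.

\emph{The chain.} Let $\nu_i=\mu_i\cdots\mu_k$. Lemma \ref{lem:split}, applied to $\mu_1$ and $\nu_2$, gives $X_1$ with $\mu_1\lhd X_1$ and $\nu_2\lhd X_1^*$. Let $1<i<k$, and suppose that $X_{i-1}$ has been found with $\nu_i\lhd X_{i-1}^*$. By \eqref{equ:star},
\[1\lap\int|\hat\nu_i(\xi x)|^2\dd\sigma_{X_{i-1}}(x)\le\iint|\hat\nu_{i+1}(\xi bx)|\dd\mu_i(b)\dd\sigma_{X_{i-1}}(x).\]
Apply Lemma \ref{lem:split} to the law of $bx$ and to $\nu_{i+1}$. We obtain $X_i$ such that $\nu_{i+1}\lhd X_i^*$, and such that $bx$ lies in a translate of $X_i$ with probability $\gap1$. By Fubini's theorem and Lemma \ref{lem:basic}(3), there is a set $Z_i$ of units with $\mu_i(Z_i)\gap1$ and
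\begin{equation}\label{equ:chain}
bX_{i-1}\preceq X_i,\quad\text{equivalently}\quad bX_i^*\preceq X_{i-1}^*,\qquad\text{for }b\in Z_i.
\end{equation}
At the end, $\mu_k\lhd X_{k-1}^*$. By \eqref{equ:frost} and Lemma \ref{lem:box}(1), $X_1$ is $s_1$-spread and $X_{k-1}^*$ is $s_k$-spread. Hence \eqref{equ:vol} gives
\begin{equation}\label{equ:ends}
\dim X_1\ge s_1,\qquad1-\dim X_{k-1}\ge s_k.
\end{equation}
These two groups are wide, so by \eqref{equ:chain} all the $X_i$ and $X_i^*$ are wide.

\emph{Growth.} Let $1<i<k$. Take $A=X_{i-1}$ and $C\sim X_i^*$, normalized as in \eqref{equ:normal}. By \eqref{equ:chain}, $Z_i\subset T(A,C)$. So $T(A,C)$ is $s_i$-rich and $\int\Phi_{A,C}\dd\mu_i\gap1$. We have $\Phi_{A,C}(b)=\hat\nu'(\xi b)$, where $\nu'$ is the multiplicative convolution of $\sigma_A$ and $\sigma_C$. Lemma \ref{lem:split} and \eqref{equ:star} therefore give $G\in\LL_\xi$ with $\mu_i\lhd G$ and $\int\Phi_{A,C}^2\dd\sigma_G\gap1$. Thus $G$ is $s_i$-spread, by Lemma \ref{lem:box}(1), and $(A,G,C)$ is biased. By Remark \ref{rem:wide}, it is an $s_i$-trio. Theorem \ref{thm:trio} yields
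\[\dim X_i-\dim X_{i-1}\ge s_i.\]
Adding these inequalities to \eqref{equ:ends} gives $1\ge s_1+\dots+s_k$, contrary to the hypothesis.
\end{proof}

\subsection{Optimality of the number of factors}\label{sec:sharp}

We no longer use hidden indices. Let $\K\subset\R$ be a cyclic number field of degree $d>n$. The maximal real subfields of prime cyclotomic fields give examples with $d$ arbitrarily large. Let $\tau$ generate the Galois group, let $\mathcal O$ be the ring of integers, and put
\[\Sigma(x)=(\tau^jx)_{0\le j<d}\in\R^d,\qquad\iota(x)=(\tau^jx)_{0\le j<n}\in\R^n.\]
Then $\Sigma(\mathcal O)$ is a lattice and $\iota$ is a ring homomorphism. Implied constants may depend on $\K$. The point of the next lemma is its uniformity in the direction $v$.

\begin{lem}\label{lem:count}
Let $\kappa,\rho\in(0,1]$ and $M\ge\rho^{-\kappa/d}$. For every unit vector $v\in\R^n$,
\[\#\{x\in\mathcal O:\ \|\Sigma(x)\|_\infty\le M,\ |\la v,\iota(x)\ra|\le\rho M\}\ll M^d\rho^{\kappa-n/d}.\]
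\end{lem}
\begin{proof}
Extend $v$ by zeros to a vector of $\R^d$. Let $W$ be the real span of the points $\Sigma(x)$ being counted, and $r=\dim W$. The case $r=0$ is trivial. Let $\Sigma(w_1),\dots,\Sigma(w_r)$ be a basis of the lattice $\Sigma(\mathcal O)\cap W$, let $H$ be its covolume, and let $\alpha\le1$ be the length of the projection of $v$ to $W$.

We are counting the lattice points of a symmetric convex body $P\subset W$ of volume $\ll M^r\min(1,\rho/\alpha)$. As $P$ contains $r$ independent lattice points, $rP$ contains a fundamental domain. The count is therefore
\begin{equation}\label{equ:count}
\ll M^r\min(1,\rho/\alpha)/H.
\end{equation}

Consider $\Delta=\det(\tau^jw_i)_{0\le j<r,\,1\le i\le r}\in\mathcal O$, and write $w=(w_1,\dots,w_r)$. If $\Delta=0$, then for some $l<r$ the vector $\tau^lw$ lies in the $\K$-span of $w,\dots,\tau^{l-1}w$. This span is then stable under $\tau$, so it contains all the $\tau^jw$. That contradicts the independence of the $\Sigma(w_i)$. Thus $\Delta\ne0$.

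The number $|\tau^l\Delta|/H$ is the absolute determinant of the projection from $W$ to the coordinates $l,\dots,l+r-1$ modulo $d$. All singular values of this projection are at most $1$. If these coordinates include $0,\dots,n-1$, then the adjoint sends $v$ to a vector of length $\alpha$, so one singular value is at most $\alpha$. This happens for at least $q=\max(r-n+1,0)$ residues $l$. The norm of $\Delta$ is a nonzero integer, so
\[1\le\prod_{l=0}^{d-1}|\tau^l\Delta|\le H^d\alpha^q,\]
with the convention $0^0=1$. Since $q\le d$, \eqref{equ:count} is $\ll M^r\rho^{q/d}\le M^d\rho^{(\kappa(d-r)+q)/d}$. Finally, $\kappa(d-r)+q\ge\kappa(d-r+q)\ge\kappa d-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $\K$ with $n/d\le\epsilon/2$. Let $L$ be large, and put $M_i=L^{\kappa_i/d}$ and $M=M_1\cdots M_k$. There are $\asymp M_i^d$ elements $x\in\mathcal O$ with $\Sigma(x)\in[M_i/2,M_i]^d$. Let $\mu_i$ be the uniform measure on the corresponding points $\iota(x)/M_i$. Applying Lemma \ref{lem:count} to differences of points in one slab, we obtain
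\begin{equation}\label{equ:slab}
\mu_i\{x:|\la v,x\ra-a|\le\rho\}\ll\rho^{\kappa_i-n/d}\qquad(1/L\le\rho\le1).
\end{equation}

By Minkowski's theorem, there is a nonzero $y\in\mathcal O$ with
\[|\tau^jy|\ll M^{d/n-1}\quad(0\le j<n),\qquad|\tau^jy|\le\frac1{6dM}\quad(n\le j<d).\]
Its norm is a nonzero integer, so $\|\iota(y)\|\asymp M^{d/n-1}$. Put $\xi=M\iota(y)$ and $\delta=1/\|\xi\|$. Then
\[\delta\asymp M^{-d/n}=L^{-(\kappa_1+\dots+\kappa_k)/n}\ge1/L.\]
So \eqref{equ:slab} holds for $\delta\le\rho\le1$, with another constant. As $\rho^{-n/d}\le\delta^{-\epsilon/2}$ in this range, $\mu_i$ has $(\delta,\kappa_i,\epsilon)$ projective non concentration when $L$ is large.

For points $\iota(x_i)/M_i$ in the supports, the phase equals
\[\sum_{j<n}\tau^j(yx_1\cdots x_k)=\operatorname{Tr}_{\K/\mathbb Q}(yx_1\cdots x_k)-\sum_{n\le j<d}\tau^j(yx_1\cdots x_k).\]
The trace is an integer, and the last sum has absolute value at most $1/6$. Hence $\Re\,\widehat{\mu_1\cdots\mu_k}(\xi)\ge\cos(\pi/3)=1/2$.
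\end{proof}

\section{Appendix}

We record two variants of the main results.

\subsection{Non concentration at all scales}

The threshold is the same for a single measure which is non concentrated at every scale. Write $\mu^k$ for the $k$-fold multiplicative convolution, and let
\[[\mu]=\sup\big\{\rho^{-\kappa_0}\mu\{x:|\la v,x\ra-a|<\rho\}:\ \rho>0,\ a\in\R,\ \|v\|=1\big\}.\]

\begin{prop}
Let $\kappa_0\in(0,1)$, and consider probability measures $\mu$ on $[1/2,1]^n$ with $[\mu]<\infty$. If $k\kappa_0>n$, there is $\epsilon>0$ such that all of them satisfy $|\widehat{\mu^k}(\xi)|\ll_\mu\|\xi\|^{-\epsilon}$. If $k\kappa_0<n$, there is one for which $\widehat{\mu^k}$ does not tend to $0$ at infinity.
\end{prop}
\begin{proof}
The first assertion is Theorem \ref{thm:main} with $\delta=1/\|\xi\|$.

For the second, use the construction of Section \ref{sec:sharp} with all exponents equal to $\kappa_1=\min(1,n/k)$, and with $d$ so large that $\kappa'=\kappa_1-n/d>\kappa_0$. Denote its output by $\mu_L,\xi_L,\delta_L$. Let $g_L$ be the convolution of $\mu_L$ with a continuous bump function of integral $1$, rescaled to radius $\gamma\delta_L$. If the constant $\gamma$ is small, the phase $\la\xi_L,x_1\cdots x_k\ra$ is within $1/5$ of an integer for all $x_i$ in the support of $g_L$. By \eqref{equ:slab}, $g_L$ gives mass $O(\rho^{\kappa'})$ to every slab of width $\rho$; for $\rho<\delta_L$ the mass is $O(\delta_L^{\kappa'}\rho/\delta_L)$. As $L\to\infty$, $g_L$ converges weakly to the uniform measure on $[1/2,1]^n$.

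Let $f$ be a continuous probability density supported in this cube, and put $f^L=fg_L/\int fg_L$. Then $f^L$ gives mass $O_f(\rho^{\kappa'})$ to slabs of width $\rho$. It converges weakly to $f$, and the convergence is uniform on slabs because $f$ is bounded. Treating small and large $\rho$ separately, we get $\limsup_L[f^L]\le[f]$. We can therefore define $f_{l+1}=f_l^{L_l}$ with $L_l\to\infty$ and $[f_{l+1}]\le[f_l]+2^{-l}$. A weak limit point $\mu$ has $[\mu]<\infty$, and its support lies in that of every $g_{L_l}$. Thus $\Re\,\widehat{\mu^k}(\xi_{L_l})\ge\cos(2\pi/5)$ for all $l$.
\end{proof}

\subsection{The complex case}

For $E=\C$ the boxes are discs. Theorem \ref{thm:general}(a), with $s_i=\alpha_i/2$, gives the following sharpening of the result on $\C$ in the appendix of \cite{Li}.

\begin{prop}
Let $\kappa>0$ and let $\alpha_1,\dots,\alpha_k\in(0,2]$ have sum greater than $2$. There is $\epsilon>0$ with the following property for all small $\delta$. Let $\mu_1,\dots,\mu_k$ be probability measures on $\{z\in\C:1/2\le|z|\le2\}$. Assume that for all $\rho\ge\delta$, the measure $\mu_i$ gives mass at most $\delta^{-\epsilon}\rho^{\alpha_i}$ to each disc of radius $\rho$, and at most $\delta^{-\epsilon}\rho^\kappa$ to the closed $\rho$-neighbourhood of each line through $0$. Then, for $|\xi|\in[\delta^{-1}/2,\delta^{-1}]$,
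\[\left|\int e(\Re(\xi z_1\cdots z_k))\dd\mu_1(z_1)\cdots\dd\mu_k(z_k)\right|\le\delta^\epsilon.\]
\end{prop}

The threshold $2$ is optimal. If $\sum\alpha_i\le2$, let $M_i=\lfloor\delta^{-\alpha_i/2}\rfloor$, and let $\mu_i$ be uniform on the points of $M_i^{-1}\mathbb Z[\sqrt{-1}]$ in the annulus. For $\rho\ge\delta$, discs have mass $O(\rho^{\alpha_i})$ and strips have mass $O(\rho^{\alpha_i/2})$. The integral equals $1$ when $\xi$ is an integer multiple of $M_1\cdots M_k$, and there is such a multiple in $[\delta^{-1}/2,\delta^{-1}]$.

\end{document}
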